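\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\nn}{\nonumber}

\title{The photon cascade of a uniformly accelerated detector:\\
resummed state, Schmidt spectrum, and entanglement rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the many-photon state radiated by a uniformly accelerated two-level detector that is weakly coupled to a massless scalar field over many lifetimes. The resummed state is normalized, and each of its amplitudes is a determinant of a single pair kernel. For coupling $g$ and proper time $T$, we prove that its squared distance from the exact state is $O(g^2+g^4T)$. We find its complete Schmidt spectrum between the Unruh photons of positive and negative boost frequency. We then prove that the entanglement entropy of the exact state is asymptotically linear in $T$ as $g\to0$ and $g^2T\to\infty$, with no upper restriction on $T$. For gap $\omega$ and acceleration $a$, the entropy per emitted pair is $1+e^{-2\pi\omega/a}+2\pi\omega/a$.
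\end{abstract}

\section{Introduction}

A detector with uniform acceleration $a$ responds to the Minkowski vacuum as it would to a bath at temperature $a/2\pi$ \cite{Unruh}. In the inertial description, each excitation of the detector is accompanied by the emission of a photon, mostly into the opposite Rindler wedge \cite{UnruhWald}. The subsequent decay emits a second photon, which is entangled with the first \cite{Scully}.

Azizi evaluated the state of this pair at second order in the coupling \cite{Azizi2}. He later treated Gaussian switching at the same order \cite{AziziG} and found the leading term of each $n$-photon amplitude \cite{AziziN}. These calculations omit reabsorption and therefore radiative damping. For eternal coupling, the amplitudes have poles at real frequencies and do not define a normalizable state. They thus leave open what state is radiated over many lifetimes, and how much entanglement it contains.

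The radiation is known nonperturbatively for oscillator detectors \cite{RSG,LinHu} and gapless detectors \cite{Cozzella,GON}, but those solutions do not extend to a two-level system with a gap. For that system, master equations describe the detector with the field traced out \cite{BF}. The general theory of the extended weak coupling limit \cite{AFL,DDR} retains the field and gives convergence to a quantum stochastic evolution \cite{HP} at fixed $g^2T$. This does not determine an entropy rate, both because it concerns a fixed number of lifetimes and because entropy is discontinuous on Fock space.

This paper makes three contributions. First, we write the resummed state in closed form and bound its distance from the exact state, with an error that vanishes for all $T\ll g^{-4}$ (Theorem~\ref{thm:state}). Second, we obtain its Schmidt spectrum at every $T$ (Theorem~\ref{thm:schmidt}). Third, we prove that the entanglement entropy of the \emph{exact} state grows, at weak coupling, at the rate
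\begin{equation}
\cE=\gamma_0\left[\frac{1}{e^{2\pi\omega/a}-1}+\frac{\pi\omega/a}{\sinh(2\pi\omega/a)}\right],
\label{rate.intro}
\end{equation}
where $\gamma_0$ is the decay rate of the detector at rest (Theorem~\ref{thm:rate}). The last result allows $T\to\infty$ to be taken first, so it covers the eternal coupling considered in Ref.~\cite{Azizi2}.

Several tools are borrowed. We use the identification of one-dimensional bosons with fermions \cite{Girardeau} and the determinant formula for interlacing points (see, e.g., \cite{Warren}). The link between entanglement and counting statistics is known for free fermions \cite{Beenakker,KL}. Our error estimate is close in spirit to the bounds on reduced dynamics in Ref.~\cite{NR}, but it controls the joint state of detector and field.

\section{Unruh Modes and Boost Frequency}\label{sec:modes}

We set $\hbar=c=1$ and $\beta=2\pi/a$, and cover the right wedge of $1+1$-dimensional Minkowski spacetime by $t=a^{-1}e^{a\xi}\sinh a\tau$, $x=a^{-1}e^{a\xi}\cosh a\tau$. In the conventions of Ref.~\cite{Azizi2}, the field there is
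\begin{equation}
\Phi=\sum_{\chi=\pm1}\int_{-\infty}^{\infty}\! d\Omega\, f(-\chi\Omega)
\Big(a^{i\Omega}e^{i\chi a\Omega(\tau-\chi\xi)}A^\dagger_{\chi,\Omega}+\text{h.c.}\Big),
\qquad
f(\Omega)=\frac{e^{-\pi\Omega/2}}{\sqrt{8\pi\Omega\sinh\pi\Omega}} .
\end{equation}
Here $\chi$ labels right- and left-traveling waves, and the Unruh operators $A_{\chi,\Omega}$ annihilate the Minkowski vacuum $\ket{0_M}$. The detector has states $\ket g,\ket e$, gap $\omega>0$ and lowering operator $\sigma$. For $0\le\tau\le T$ it interacts through
\begin{equation}
H_{\rm int}(\tau)=g\,m(\tau)\,X(\tau),\qquad m(\tau)=\sigma^\dagger e^{i\omega\tau}+\sigma e^{-i\omega\tau},
\label{H}
\end{equation}
where $X$ is $\partial_\tau\Phi$ averaged over a Gaussian profile in $\xi$ of width $\ell>0$, centered at $\xi=0$. This is the model of Ref.~\cite{Azizi2} with a finite detector size, which is needed to keep the level shifts finite. We make no rotating-wave approximation. The exact state evolved from $\ket{0_M}\ket g$ is denoted by $\Psi(T)$.

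At each boost frequency $\ep=\chi a\Omega$, the detector couples only to the combination
\begin{equation}
c^\dagger(\ep)=\frac{i\,\mathrm{sgn}\,\ep}{\sqrt{2a}}\sum_{\chi}a^{i\chi\ep/a}A^\dagger_{\chi,\chi\ep/a},
\qquad [c(\ep),c^\dagger(\ep')]=\delta(\ep-\ep').
\label{c}
\end{equation}
The orthogonal combination stays in its vacuum. Substitution gives $X=D+D^\dagger$, with
\begin{equation}
D(\tau)=\int d\ep\,F(\ep)e^{-i\ep\tau}c(\ep),\qquad
F(\ep)^2=\frac{\ep\,e^{-\ep^2\ell^2}}{2\pi(1-e^{-\beta\ep})} .
\label{F}
\end{equation}
The positive form factor $F$ is a Schwartz function. In this notation, the four directional channels of Ref.~\cite{Azizi2} add up to
\begin{equation}
\Psi^{(2)}=\frac{ig^2}{2}\int d\ep\,\frac{\ep}{\sinh(\pi\ep/a)}\,
\frac{c^\dagger(\ep)\,c^\dagger(-\ep)}{\omega-\ep}\,\ket{0_M}\ket g .
\label{second}
\end{equation}

For either direction of travel, modes with $\ep>0$ are concentrated in the right wedge and modes with $\ep<0$ in the left wedge. We call their quanta $+$ and $-$ photons. The cross-wedge entanglement discussed in Refs.~\cite{Azizi2,AziziN} is entanglement between these two families, and we measure it by
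\begin{equation}
S(T)=-\mathrm{Tr}\,\rho_-\ln\rho_- ,
\label{S}
\end{equation}
where $\rho_-$ is the reduced state of the $-$ photons in $\Psi(T)$.

For $\alpha=\pm$, put $c_\alpha(\ep)=c(\ep)$ when $\alpha\ep>0$. We extend each $c_\alpha$ to all real $\ep$ by adjoining independent, uncoupled modes in their vacuum, which does not change $S(T)$. We can then define temporal modes
\begin{equation}
b_\alpha(s)=\int\frac{d\ep}{\sqrt{2\pi}}\,e^{-i(\ep-\alpha\omega)s}c_\alpha(\ep),
\qquad [b_\alpha(s),b^\dagger_{\alpha'}(s')]=\delta_{\alpha\alpha'}\delta(s-s').
\end{equation}
Throughout, $a,\omega,\ell$ are fixed and $0<g\le1$. The letter $C$ denotes constants that depend only on $a,\omega,\ell$.

\section{Resummed Time Evolution}\label{sec:evolution}

Let $W(u)=\int d\ep\,F(\ep)^2e^{-i\ep u}$ be the vacuum correlation function of $X$, and define
\begin{equation}
z_\alpha=g^2\int_0^\infty du\,W(u)e^{i\alpha\omega u},\qquad
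\gamma_\alpha=2\,\mathrm{Re}\,z_\alpha=2\pi g^2F(\alpha\omega)^2 .
\label{z}
\end{equation}
The excitation and decay rates are therefore
\begin{equation}
\gamma_-=\frac{\gamma_0}{e^{\beta\omega}-1},\qquad
\gamma_+=e^{\beta\omega}\gamma_-,\qquad
\gamma_0=g^2\omega e^{-\omega^2\ell^2}.
\end{equation}
We also write
\begin{equation}
\Gamma=\tfrac12(\gamma_++\gamma_-),\qquad
\kappa=\tfrac12(\gamma_+-\gamma_-)=\tfrac12\gamma_0,\qquad
z=z_+-z_-=\kappa+i\delta ,
\end{equation}
so that $\delta$ is the Lamb shift and $\Gamma^2-\kappa^2=\gamma_+\gamma_-$.

Excitation creates a $-$ photon and decay creates a $+$ photon. Accordingly, set $\sigma_-=\sigma^\dagger$, $\sigma_+=\sigma$, and
\begin{equation}
J_\alpha=\sqrt{\gamma_\alpha}\,\sigma_\alpha,\qquad
\Pi_\alpha=\sigma_\alpha^\dagger\sigma_\alpha,\qquad
Y=\sum_\alpha z_\alpha\Pi_\alpha .
\end{equation}
On vectors with no photons in the temporal modes later than $s$, the quantum stochastic evolution \cite{HP} with these data is
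\begin{align}
V(t,s)=\sum_{n\ge0}(-i)^n\!\!\sum_{\alpha_1,\dots,\alpha_n}\int_{s<r_1<\dots<r_n<t}\!\!\! d^nr\;
&e^{-Y(t-r_n)}J_{\alpha_n}e^{-Y(r_n-r_{n-1})}\cdots J_{\alpha_1}e^{-Y(r_1-s)}\nn\\
&\times b^\dagger_{\alpha_n}(r_n)\cdots b^\dagger_{\alpha_1}(r_1).
\label{V}
\end{align}
It is an isometry because $Y+Y^\dagger=\sum_\alpha J_\alpha^\dagger J_\alpha$. Its squared amplitudes are the path densities of the two-state Markov chain with rates $\gamma_\mp$. We call $\Theta(T)=V(T,0)\ket{0_M}\ket g$ the cascade state.

Let $x_1<\dots<x_n$ be the times of the $-$ photons and $y_1<y_2<\cdots$ those of the $+$ photons. To treat both final detector states together, let $y$ range over $\mathcal Y=[0,T]\cup\{*\}$. The extra point $*$ has unit measure and comes after $T$, and $b_+^\dagger(*)$ stands for $\sigma^\dagger$. There are then equally many $x$'s and $y$'s. Define the pair kernel
\begin{equation}
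K(y,x)=-\sqrt{\gamma_+\gamma_-}\;\theta(y-x)\,e^{-z(y-x)},\qquad
K(*,x)=-i\sqrt{\gamma_-}\;e^{-z(T-x)} .
\label{K}
\end{equation}
Since $\sigma^2=0$, the amplitude in Eq.~\eqref{V} vanishes unless $x_1<y_1<x_2<\dots<y_n$. In that case it equals $e^{-z_-T}\prod_iK(y_i,x_i)$.

Row $i$ of the matrix $[\theta(y_i-x_j)]$ consists of $m_i$ ones followed by zeros, with $m_1\le\dots\le m_n$. Its determinant is $1$ if $m_i=i$ for all $i$, which is the alternation condition, and $0$ otherwise. The remaining factors in $K$ only rescale rows and columns. Hence
\begin{equation}
\boxed{\;
\Theta(T)=e^{-z_-T}\sum_{n=0}^\infty\;
\int\limits_{x_1<\dots<x_n}\!\!\!\!d^nx\int\limits_{y_1<\dots<y_n}\!\!\!\!d^ny\;
\det\big[K(y_i,x_j)\big]\prod_{i=1}^n b_+^\dagger(y_i)\,b_-^\dagger(x_i)\,\ket{0_M}\ket g ,\;}
\label{state}
\end{equation}
with $x_j\in[0,T]$ and $y_i\in\mathcal Y$. Equation~\eqref{c} resolves each term into directional channels. The following estimate, proved in Appendix~\ref{app:state}, shows that this is the state the detector radiates.

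\begin{theorem}\label{thm:state}
For all $T\ge0$, \ $\|\Psi(T)-\Theta(T)\|^2\le Cg^2(1+g^2T)$.
\end{theorem}

The error tends to zero for $T=o(g^{-4})$, a range in which the number of emitted pairs can diverge.

To compare with Eq.~\eqref{second}, divide the two-photon term by the vacuum amplitude $e^{-z_-T}$. What remains is a convolution kernel restricted to $[0,T]$. On the whole time axis, its Fourier transform gives
\begin{equation}
\iint dx\,dy\,K(y,x)\,b_+^\dagger(y)b_-^\dagger(x)
=\frac{i\gamma_0}{2\sinh(\pi\omega/a)}\int d\ep\,
\frac{c_+^\dagger(\ep)\,c_-^\dagger(-\ep)}{\omega+\delta-\ep-i\gamma_0/2}.
\label{pole}
\end{equation}
The residue agrees with Eq.~\eqref{second}, up to the size factor $e^{-\omega^2\ell^2}$. The pole has moved off the real axis by $\gamma_0/2$, independently of the acceleration.

\section{Field Entanglement}\label{sec:entanglement}

We now decompose $\Theta(T)$ between the $-$ photons and the rest of the system. Let $K(y,x)=\sum_k\mu_k\,u_k(y)v_k(x)$, with $\mu_k>0$, be the singular value decomposition of the square-integrable kernel \eqref{K}. The Cauchy--Binet formula gives
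\begin{equation}
\det[K(y_i,x_j)]=\sum_{k_1<\dots<k_n}\mu_{k_1}\cdots\mu_{k_n}\,
\det[u_{k_l}(y_i)]\,\det[v_{k_l}(x_j)] .
\end{equation}
Slater determinants of orthonormal functions are orthonormal on the ordered domain, and a bosonic wave function is freely specified by its values on that domain. This expansion is therefore a Schmidt decomposition of the bosonic state \eqref{state}. Since the state is normalized, its Schmidt probabilities are
\begin{equation}
P_I=\prod_{k\in I}p_k\prod_{k\notin I}(1-p_k),\qquad p_k=\frac{\mu_k^2}{1+\mu_k^2},
\label{PI}
\end{equation}
where $I$ runs over finite sets of indices. The Schmidt vector labeled by $I$ contains $N_-=|I|$ photons of type $-$. Consequently,
\begin{equation}
Z_T(\lambda)\equiv\langle\lambda^{N_-}\rangle_{\Theta(T)}=\prod_k(1-p_k+\lambda p_k),
\label{Zprod}
\end{equation}
and the zeros of this entire function are the points $\lambda=-\mu_k^{-2}$.

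The Markov chain gives $Z_T$ a second time. Weighting each excitation by $\lambda$,
\begin{equation}
Z_T(\lambda)=\begin{pmatrix}1&1\end{pmatrix}
\exp\left[T\begin{pmatrix}-\gamma_-&\gamma_+\\ \lambda\gamma_-&-\gamma_+\end{pmatrix}\right]
\begin{pmatrix}1\\0\end{pmatrix}
=e^{-\Gamma T}\Big[\cosh qT+(\kappa+\lambda\gamma_-)\frac{\sinh qT}{q}\Big],
\label{Z}
\end{equation}
where $q^2=\kappa^2+\lambda\gamma_+\gamma_-$. The zeros are real, and $\kappa+\lambda\gamma_-=(\kappa\Gamma+q^2)/\gamma_+$, so none has $q^2\ge0$. For $q=i\nu$ with $\nu>0$, the last bracket equals
\begin{equation}
\frac{1}{\nu\gamma_+}\,\mathrm{Im}\big[(\kappa+i\nu)(\Gamma+i\nu)e^{i\nu T}\big].
\end{equation}
The phase of the product starts at $0$ and has positive derivative. There is thus one simple zero whenever it crosses a positive multiple of $\pi$, and at such a zero $\mu^2=\gamma_+\gamma_-/(\kappa^2+\nu^2)$. We obtain
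\begin{equation}
\boxed{\;
p_k=\frac{\gamma_+\gamma_-}{\Gamma^2+\nu_k^2},\qquad
\nu_kT+\arctan\frac{\nu_k}{\kappa}+\arctan\frac{\nu_k}{\Gamma}=k\pi,\qquad k=1,2,\dots\;}
\label{spectrum}
\end{equation}

The entropy of the distribution \eqref{PI} is $S_\Theta(T)=\sum_kh(p_k)$, where $h(p)=-p\ln p-(1-p)\ln(1-p)$. Put $p(\nu)=\gamma_+\gamma_-/(\Gamma^2+\nu^2)$. Equation~\eqref{spectrum} places $\nu_k$ in $((k-1)\pi/T,k\pi/T)$, and $h(p(\nu))$ has total variation at most $2\ln2$ on $\nu\ge0$. The sum therefore differs from $\cE T$ by at most $2\ln2$, where
\begin{equation}
\cE=\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,h(p(\nu))
=\int_{-\infty}^\infty\frac{d\nu}{2\pi}\left[\ln\frac{\nu^2+\Gamma^2}{\nu^2+\kappa^2}
+\frac{\gamma_+\gamma_-}{\nu^2+\Gamma^2}\ln\frac{\nu^2+\kappa^2}{\gamma_+\gamma_-}\right].
\end{equation}
The first term integrates to $\Gamma-\kappa=\gamma_-$. For the second, use $\Gamma+\kappa=\gamma_+$ and
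\begin{equation}
\int\frac{d\nu}{2\pi}\frac{1}{\nu^2+\Gamma^2}=\frac1{2\Gamma},\qquad
\int\frac{d\nu}{2\pi}\frac{\ln(\nu^2+\kappa^2)}{\nu^2+\Gamma^2}=\frac{\ln(\Gamma+\kappa)}{\Gamma}.
\end{equation}
It contributes $R\ln(\gamma_+/\gamma_-)$, where $R=\gamma_+\gamma_-/2\Gamma=\gamma_0/(2\sinh\beta\omega)$ is the stationary rate of completed cycles, that is, of emitted pairs. Thus
\begin{equation}
\boxed{\;\cE=\gamma_-+\beta\omega R=R\left(1+e^{-2\pi\omega/a}+\frac{2\pi\omega}{a}\right),\;}
\label{rate}
\end{equation}
which is Eq.~\eqref{rate.intro}. We have proved the following.

\begin{theorem}\label{thm:schmidt}
For every $T>0$, the Schmidt probabilities of $\Theta(T)$ are given by Eqs.~\eqref{PI} and \eqref{spectrum}, and $|S_\Theta(T)-\cE T|\le2\ln2$.
\end{theorem}

Theorem~\ref{thm:state} alone does not transfer this entropy to the exact state. Nearby vectors in Fock space can have very different entropies, and the bound is empty for $T\gtrsim g^{-4}$. Appendix~\ref{app:entropy} overcomes both difficulties by comparing the states on finite time blocks and controlling the spectral tails of the exact radiation.

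\begin{theorem}\label{thm:rate}
The entanglement entropy \eqref{S} of the exact state satisfies
\begin{equation}
\frac{S(T)}{\cE\,T}\longrightarrow1
\end{equation}
along every sequence with $g\to0$ and $g^2T\to\infty$. In particular, the upper and lower limits of $S(T)/T$ as $T\to\infty$ at fixed $g$ are both $\cE+o(g^2)$.
\end{theorem}

\section{Discussion and Conclusion}

The two-photon state of Ref.~\cite{Azizi2} is the first cycle of a cascade whose state and entanglement can be computed at weak coupling. Table~\ref{tab:summary} collects the results.

\begin{table}[ht]
\centering
\caption{The radiated state at leading order and after resummation.}
\vspace{.3cm}
\label{tab:summary}
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
 & \textbf{Leading order} \cite{Azizi2,AziziN} & \textbf{Resummed}\\
\midrule
State & Not normalizable & Normalized, squared error $O(g^2+g^4T)$\\
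Pair resonance & Real pole at $\ep=\omega$ & Pole at $\ep=\omega+\delta-i\gamma_0/2$\\
Many photons & Products of energy denominators & Determinants of one kernel\\
Entanglement & Described qualitatively & Spectrum \eqref{spectrum}, rate \eqref{rate}\\
\bottomrule
\end{tabularx}
\end{table}

The entropy per pair, $\cE/R$, depends only on $\omega/a$. It always exceeds $2$ and approaches $2$ as $a/\omega\to\infty$. At small acceleration it grows as $1+2\pi\omega/a$, because pairs are then rare and each can be emitted in many distinguishable time windows. The detector holds none of the extensive entanglement: its entropy is at most $\ln2$, so by the Araki--Lieb inequality the coherent information between the two photon families is at least $S(T)-2\ln2$.

Although the photons are bosons, the constraint $\sigma^2=0$ gives the cascade the Schmidt spectrum of free fermions. As in electronic transport \cite{KL}, counting statistics then fix the entanglement. By Eq.~\eqref{Zprod}, the distribution of $N_-$ determines every $p_k$. For example, the purity of the $-$ photons in $\Theta(T)$ is $|Z_T(i)|^2$.

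The bipartition used here is between families of Unruh modes, which are concentrated in opposite wedges but not confined to them. The interaction acts in the right wedge and cannot change any observable strictly localized in the left one.

The proofs use only that $F$ is a Schwartz function with $F(\omega)>F(-\omega)>0$. They therefore apply to any stationary linear coupling with such a form factor, with $\beta\omega$ replaced by $\ln(\gamma_+/\gamma_-)$. This includes the usual nonderivative coupling to a massless field in $3+1$ dimensions with a Gaussian frequency cutoff, for which $F^2$ is Eq.~\eqref{F} divided by $2\pi$. Our constants are not uniform as $\ell\to0$, and we have not determined the corrections to $\cE$ beyond order $g^2$.

\appendix

\section{Error estimate}\label{app:state}

\subsection{Smooth splitting and exact identities}

It is convenient to smooth the cut at $\ep=0$. Choose smooth real functions $\eta_\pm$ with $\eta_+^2+\eta_-^2=1$ and $\eta_\alpha(\ep)=1$ for $\alpha\ep\ge\omega/2$. At each $|\ep|<\omega/2$, rotate the physical and auxiliary modes so that the coupled mode becomes $\eta_+c_++\eta_-c_-$. Let $\psi(t)$ be the image of $\Psi(t)$ under this rotation, and let $U(t,r)$ be its propagator. The Hamiltonian keeps the form \eqref{H}, now with
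\begin{equation}
D^\dagger(\tau)=\sum_\alpha e^{i\alpha\omega\tau}\!\int ds\,\varphi_\alpha(\tau-s)\,b_\alpha^\dagger(s),
\qquad
\varphi_\alpha(u)=\int\frac{d\ep}{\sqrt{2\pi}}\,\eta_\alpha(\ep)F(\ep)\,e^{i(\ep-\alpha\omega)u}.
\end{equation}
The functions $\varphi_\alpha$ and $W(u)=[D(\tau+u),D^\dagger(\tau)]$ are Schwartz, and
\begin{equation}
g\int du\,\varphi_\alpha(u)=\sqrt{\gamma_\alpha},\qquad
m(\tau)=\sum_\alpha\sigma_\alpha e^{-i\alpha\omega\tau},\qquad
\sigma_\alpha^\dagger m(\tau)=\Pi_\alpha e^{-i\alpha\omega\tau}.
\label{ids}
\end{equation}

Since $F\in L^2$, the Dyson series converges on finite-particle vectors and $U$ preserves the domains of the powers of the photon number $N$. On these domains, any operator $O$ linear in the field obeys
\begin{equation}
[O,U(t,r)]=-ig\int_r^td\tau\,[O,X(\tau)]\;U(t,\tau)\,m(\tau)\,U(\tau,r),
\label{duhamel}
\end{equation}
where $[O,X(\tau)]$ is a number. In particular,
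\begin{align}
b_\alpha(s)\psi(t)&=-ig\int_0^td\tau\,e^{i\alpha\omega\tau}\varphi_\alpha(\tau-s)\,U(t,\tau)m(\tau)\psi(\tau),\label{bpsi}\\
D(r)\psi(t)&=-ig\int_0^td\tau\,W(r-\tau)\,U(t,\tau)m(\tau)\psi(\tau).\label{Dpsi}
\end{align}
Because $\|m\|=1$ and the kernels are integrable, we have, uniformly in all time arguments,
\begin{equation}
\|b_\alpha(s)\psi(t)\|,\quad \|D(r)\psi(t)\|,\quad \|[D(r),U]\|,\quad \|[D^\dagger(r),U]\|\;\le\; Cg .
\label{apriori}
\end{equation}

\begin{lemma}\label{lem:slow}
Let $Q$ be a detector operator with $\|Q\|\le1$, and put $\Xi_0=Q\psi(t)-U(t,\tau)Q\psi(\tau)$ for $0\le\tau\le t$. If $\|\Xi\|\le C$ and $\|D(r)\Xi\|\le Cg$ for all $r$, then $|\ip{\Xi}{\Xi_0}|\le Cg^2(t-\tau)$. Moreover, $\|\Xi_0\|^2\le Cg^2(t-\tau)$.
\end{lemma}

\begin{proof}
Differentiating $U(t,r)Q\psi(r)$ in $r$ gives
\begin{equation}
\Xi_0=ig\int_\tau^tdr\,U(t,r)\,[m(r),Q]\,\big(D(r)+D^\dagger(r)\big)\psi(r).
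\end{equation}
The factor $D(r)\psi(r)$ is $O(g)$ by Eq.~\eqref{apriori}. In the other term, commute $D^\dagger(r)$ through $U(t,r)$ at a cost $O(g)$, and let it act on $\Xi$ as $D(r)$. This is again $O(g)$, which proves the first claim. By Eq.~\eqref{apriori}, $\Xi=\Xi_0$ satisfies the hypothesis, which proves the second.
\end{proof}

\subsection{Comparison with the cascade}

Let $P_{t_0}$ project onto vectors with no photons in the temporal modes $s>t_0$. We allow an arbitrary starting time for use in Appendix~\ref{app:entropy}.

\begin{lemma}\label{lem:overlap}
For $0\le t_0\le t$, the vector $\Theta_t=V(t,t_0)P_{t_0}\psi(t_0)$ satisfies
\begin{equation}
\|\psi(t)-\Theta_t\|^2\le Cg^2\big(1+g^2(t-t_0)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $o(t)=\ip{\Theta_t}{\psi(t)}$, so that $\|\psi(t)-\Theta_t\|^2\le2|1-o(t)|$. Initially, Eq.~\eqref{bpsi} and the decay of $\varphi_\alpha$ give
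\begin{equation}
1-o(t_0)=\|(1-P_{t_0})\psi(t_0)\|^2\le\sum_\alpha\int_{t_0}^\infty ds\,\|b_\alpha(s)\psi(t_0)\|^2\le Cg^2 .
\end{equation}

We need two consequences of Eq.~\eqref{V}. First,
\begin{equation}
b_\alpha(s)\Theta_t=
\begin{cases}
V(t,t_0)P_{t_0}b_\alpha(s)\psi(t_0),& s<t_0,\\
-iV(t,s)J_\alpha\Theta_s,& t_0<s<t,\\
0,& s>t.
\end{cases}
\label{bTheta}
\end{equation}
Each case is $O(g)$, so $\|D(r)\Theta_t\|\le Cg$. Second, separating the last emission gives
\begin{equation}
\partial_r\ip{V(r,s)\phi}{\Xi}=-\ip{YV(r,s)\phi}{\Xi}+i\sum_\alpha\ip{J_\alpha V(r,s)\phi}{b_\alpha(r)\Xi}.
\label{dV}
\end{equation}
With Eq.~\eqref{apriori}, this implies $|\ip{V(t,s)\phi-\phi}{Q\psi(t)}|\le Cg^2(t-s)$ for $\|\phi\|,\|Q\|\le1$. Applying this bound to $\phi=\sigma_\alpha\Theta_s$ and to $\phi=\Theta_s$ yields
\begin{equation}
\big|\ip{V(t,s)\sigma_\alpha\Theta_s-\sigma_\alpha\Theta_t}{m(t)\psi(t)}\big|\le Cg^2(t-s).
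\label{slowV}
\end{equation}

The function $\ip{\Theta_r}{\psi(t)}$ has continuous partial derivatives in $r$ and $t$. Equation~\eqref{dV} and the Schr\"odinger equation therefore give, with everything evaluated at time $t$,
\begin{equation}
o'=-\ip{Y\Theta}{\psi}+i\sum_\alpha\ip{J_\alpha\Theta}{b_\alpha\psi}
-ig\ip{D\Theta}{m\psi}-ig\ip{m\Theta}{D\psi}.
\end{equation}
Insert Eqs.~\eqref{bpsi}, \eqref{bTheta} and \eqref{Dpsi} in the second, third and fourth terms, respectively. Each becomes $g^2$ times an integral against a Schwartz kernel.

In the second and fourth terms, replace $U(t,\tau)m(\tau)\psi(\tau)$ by $m(\tau)\psi(t)$ using Lemma~\ref{lem:slow}. In the third, replace $V(t,s)\sigma_\alpha\Theta_s$ by $\sigma_\alpha\Theta_t$ using Eq.~\eqref{slowV}. These replacements cost $O(g^4)$, since the kernels have finite first moments.

Next drop the part $s<t_0$ of the third term and extend all integrals to half-lines. This costs at most $Cg^2w(t-t_0)$, where $w(r)=\int_{|u|>r}(|W|+|\varphi_+|+|\varphi_-|)\,du$ is integrable on $r\ge0$. By Eq.~\eqref{ids}, what remains is
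\begin{equation}
\sum_\alpha\ip{\Theta}{\Pi_\alpha\psi}\left[-\bar z_\alpha
+g\sqrt{\gamma_\alpha}\int_{-\infty}^0\varphi_\alpha
+g\sqrt{\gamma_\alpha}\int_0^\infty\varphi_\alpha-z_\alpha\right].
\end{equation}
The bracket equals $\gamma_\alpha-2\,\mathrm{Re}\,z_\alpha=0$. Hence $|o'(t)|\le Cg^4+Cg^2w(t-t_0)$, and integration completes the proof.
\end{proof}

\subsection{Spectral tails}

\begin{lemma}\label{lem:tails}
The photon spectra $n_\alpha(\nu)=\|c_\alpha(\alpha\omega+\nu)\psi(T)\|^2$ satisfy, for all $T,\Lambda>0$,
\begin{equation}
\int d\nu\,n_\alpha(\nu)\le Cg^2T,\qquad
\int_{|\nu|>\Lambda}d\nu\,n_\alpha(\nu)\le\frac{Cg^2(1+g^2T)}{\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_\alpha(\tau)=U(T,\tau)\sigma_\alpha\psi(\tau)$ on $[0,T]$ and $0$ elsewhere, and let $\hat\zeta_\alpha(\nu)=\int d\tau\,e^{i\nu\tau}\zeta_\alpha(\tau)$. Equation~\eqref{duhamel} gives
\begin{equation}
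c_\alpha(\ep)\psi(T)=-ig\,\eta_\alpha(\ep)F(\ep)\big[\hat\zeta_\alpha(\ep-\alpha\omega)+\hat\zeta_{-\alpha}(\ep+\alpha\omega)\big].
\label{cpsi}
\end{equation}
The first bound follows from Plancherel's theorem and $\|\zeta_\alpha\|\le1$. For $u>0$, Lemma~\ref{lem:slow} gives
\begin{equation}
\int\frac{d\nu}{2\pi}\,2(1-\cos\nu u)\,\|\hat\zeta_\alpha(\nu)\|^2
=\int d\tau\,\|\zeta_\alpha(\tau+u)-\zeta_\alpha(\tau)\|^2\le Cg^2uT+2u,
\end{equation}
where $2u$ accounts for the endpoints. The average of $2(1-\cos\nu u)$ over $0<u<2/\Lambda$ is at least $1$ when $|\nu|>\Lambda$. Thus $\int_{|\nu|>\Lambda}\|\hat\zeta_\alpha\|^2d\nu\le C(1+g^2T)/\Lambda$. Finally, $|\ep+\alpha\omega|\ge|\ep-\alpha\omega|/3$ on the support of $\eta_\alpha$, so this estimate controls both terms of Eq.~\eqref{cpsi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:state}]
Lemma~\ref{lem:overlap} with $t_0=0$ bounds $\|\psi(T)-\Theta(T)\|$. Let $N_{\rm mid}$ be the mean number of photons with $|\ep|<\omega/2$, which is the same in $\Psi(T)$ and $\psi(T)$. The rotation relating these states acts trivially on vectors without such photons, so $\|\Psi(T)-\psi(T)\|^2\le4N_{\rm mid}$. Lemma~\ref{lem:tails} with $\Lambda=\omega/2$ gives $N_{\rm mid}\le Cg^2(1+g^2T)$.
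\end{proof}

\section{Entropy at long times}\label{app:entropy}

Here we prove Theorem~\ref{thm:rate}. We choose units with $\omega=1$ and assume $g^2T\ge1$. Besides the standard entropy inequalities \cite{Wehrl}, we use two facts.
\begin{enumerate}
\item[(i)] Bosonic modes with mean occupations $N_k$ have joint entropy at most
\[
\sum_k\big[(1+N_k)\ln(1+N_k)-N_k\ln N_k\big]\le C\sum_kN_k^{3/4}.
\]
\item[(ii)] If $H\ge0$ and $\mathrm{Tr}\,e^{-\lambda H}<\infty$ for every $\lambda>0$, then the entropy is finite and continuous in trace norm on each set $\{\rho:\mathrm{Tr}\,\rho H\le E\}$ \cite{Wehrl,Winter}.
\end{enumerate}

\subsection{Removing the sharp cut}

Let $\sA$ denote all the modes $c_-$ in the state $\psi(T)$. Those with $\ep<-1/2$ have the same reduced state in $\psi(T)$ and $\Psi(T)$, and those with $\ep>1/2$ are empty. By the Araki--Lieb inequality and subadditivity, $|S(T)-S(\sA)|$ is at most the sum of two entropies. They belong to the modes $c_-$ in the band $I=[-1/2,0]$ for $\Psi(T)$, and in the band $I=[-1/2,1/2]$ for $\psi(T)$.

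In either band use the basis $|I|^{-1/2}e^{i\ep t_k}$, with $t_k=2\pi k/|I|$ and $k\in\mathbb Z$. The occupations obey $\sum_kN_k\le N_{\rm mid}\le Cg^4T$. One integration by parts shows that the commutator of the $k$th mode operator with $X(\tau)$ is at most $C/|t_k-\tau|$. Equation~\eqref{duhamel}, which holds for either splitting, then gives $N_k\le Cg^2T^2/k^2$ for $|t_k|\ge2T$. With $k_0=\lceil T/g^2\rceil$, H\"older's inequality yields
\begin{equation}
\sum_kN_k^{3/4}\le Ck_0^{1/4}(g^4T)^{3/4}+C(gT)^{3/2}k_0^{-1/2}\le Cg^{5/2}T .
\end{equation}
By (i), $S(T)=S(\sA)+o(g^2T)$.

\subsection{Time blocks}

Fix $L\ge1$, and put $\Delta=L/g^2$ and $M=\lfloor T/\Delta\rfloor$, so that $M\to\infty$. For $j\in\mathbb Z$, let $\sA_j$ and $\sB_j$ be the modes $b_-(s)$ and $b_+(s)$ with $s\in I_j=[j\Delta,(j+1)\Delta]$. Let $\hat N_{\alpha jk}$ count the photons of type $\alpha$ in the normalized mode proportional to $\cos[\pi k(s-j\Delta)/\Delta]$ on $I_j$. Define
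\begin{equation}
H_j=\sum_\alpha\sum_{k\ge0}(1+\pi^2k^2)^{1/4}\,\hat N_{\alpha jk},\qquad E_j=\langle H_j\rangle_{\psi(T)} .
\end{equation}
The operator $H_j$ satisfies the hypothesis of (ii). Since $\sum_k(1+\pi^2k^2)^{-3/4}<\infty$, fact (i) and H\"older's inequality bound the entropy of any collection of blocks by the sum of $CE_j^{3/4}$ over that collection.

On one photon, $\sum_jH_j$ acts as $(1-\Delta^2\partial_s^2)^{1/4}$ with Neumann conditions at the ends of every block. Imposing these conditions lowers $-\partial_s^2$ as a quadratic form, and the fourth root is operator monotone. Therefore
\begin{equation}
\sum_jE_j\le\sum_\alpha\int d\nu\,(1+\Delta^2\nu^2)^{1/4}\,n_\alpha(\nu)\le C\sqrt L\,g^2T .
\label{energy}
\end{equation}
For the last step we used Lemma~\ref{lem:tails} in the form
\begin{equation}
\int d\nu\,|\nu|^{1/2}n_\alpha(\nu)\le Cg^2T\int_0^\infty\frac{d\Lambda}{\sqrt\Lambda}\,\min\Big(1,\frac{g^2}{\Lambda}\Big)\le Cg^3T .
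\end{equation}

A block with $j\le-2$ or $j\ge M+2$ lies at a distance $d_j\ge\Delta$ from $[0,T]$. Equation~\eqref{bpsi} and the decay of $\varphi_\alpha$ and $\varphi_\alpha'$ give
\begin{equation}
E_j\le\sum_\alpha\int_{I_j}ds\,\Big(\|b_\alpha(s)\psi(T)\|^2+\Delta^2\|\partial_sb_\alpha(s)\psi(T)\|^2\Big)\le C\Delta^3d_j^{-4}.
\end{equation}
These blocks together carry entropy at most $C$. By Eq.~\eqref{energy}, the three blocks $j=-1,M,M+1$ carry at most $C(\sqrt L\,g^2T)^{3/4}$. At fixed $L$ we conclude that
\begin{equation}
S(T)=S(\sA_0\cdots\sA_{M-1})+o(g^2T).
\label{inner}
\end{equation}

\subsection{The state of one block}

Let $\rho_j$ be the reduced state of $\sA_j\sB_j$ in $\psi(T)$, for $0\le j<M$. We identify all blocks through the variable $g^2(s-j\Delta)\in[0,L]$. Let $\rho^{\rm gr}$ and $\rho^{\rm ex}$ be the photon states produced by $V(\Delta,0)$ from $\ket g$ and $\ket e$, and put $\rho^{(p)}=(1-p)\rho^{\rm gr}+p\rho^{\rm ex}$. Since $z_\alpha\propto g^2$, these states do not depend on $g$ in the rescaled variable. We claim that
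\begin{equation}
\|\rho_j-\rho^{(p(j))}\|_1\le Cg\sqrt L\qquad\text{for some }p(j)\in[0,1].
\label{local}
\end{equation}

Write $I_j=[t_0,t_1]$. For $\tau>t_1$, let $X_<(\tau)$ be the part of $X(\tau)$ that involves the modes $s<t_1$, and let $f_\tau$ be its smearing function. By Eq.~\eqref{apriori} and the commutation relations,
\begin{equation}
\|X_<(\tau)\psi(\tau)\|\le\|f_\tau\|_2+Cg\|f_\tau\|_1 .
\end{equation}
The right side decays rapidly in $\tau-t_1$. By Duhamel's formula, deleting $X_<$ from the Hamiltonian after $t_1$ changes $\psi(T)$ by at most $Cg$, uniformly in $T$. The modified evolution does not act on the block. Thus $\rho_j$ is within $Cg$ of the reduced state of the block in $\psi(t_1)$.

By Lemma~\ref{lem:overlap}, $\psi(t_1)$ is within $Cg\sqrt L$ of $V(t_1,t_0)P_{t_0}\psi(t_0)$. In $P_{t_0}\psi(t_0)$ the block is empty and the squared norm is $1-O(g^2)$. The reduced state of the detector in this vector is diagonal, because $(-1)^{N+\sigma^\dagger\sigma}$ commutes with $H_{\rm int}$ and with $P_{t_0}$. This proves Eq.~\eqref{local}.

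We next show that, uniformly in $p$ and $L$,
\begin{equation}
S(\sA\sB)_{\rho^{(p)}}\le2\ln2,\qquad \big|S(\sA)_{\rho^{(p)}}-\cE\Delta\big|\le C,
\label{blockS}
\end{equation}
where $\sA$ and $\sB$ now denote the two parts of one block. The first bound holds because $\rho^{(p)}$ has rank at most $4$. For $p=0$, the second is Theorem~\ref{thm:schmidt}.

To obtain another value of $p$, consider $\Theta(\Gamma^{-1}+\Delta)$. Its photons later than $\Gamma^{-1}$ are in the state $\rho^{(p_*)}$, where $p_*=(1-e^{-2})\gamma_-/2\Gamma>0$ is independent of $g$ and $L$. The Araki--Lieb inequality and subadditivity give
\begin{equation}
\big|S(\sA)_{\rho^{(p_*)}}-S_\Theta(\Gamma^{-1}+\Delta)\big|\le S_\Theta(\Gamma^{-1}),
\end{equation}
so Theorem~\ref{thm:schmidt} proves the bound at $p=p_*$. The entropy of a mixture of two states is within $\ln2$ of the weighted mean of their entropies, which is affine in $p$. The bounds at $0$ and $p_*$ therefore imply Eq.~\eqref{blockS} for all $p$.

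\subsection{Summing the blocks}

Let $\bar\rho=M^{-1}\sum_{j=0}^{M-1}\rho_j$. Subadditivity and concavity give
\begin{equation}
S(\sA_0\cdots\sA_{M-1})\le M\,S(\sA)_{\bar\rho}.
\label{upper}
\end{equation}
Write $S(\sA|\sB)=S(\sA\sB)-S(\sB)$. The Araki--Lieb inequality, strong subadditivity and concavity of the conditional entropy give, in that order,
\begin{align}
S(\sA_0\cdots\sA_{M-1})&\ge-S(\sA_0\cdots\sA_{M-1}|\sB_0\cdots\sB_{M-1})
\ge-\sum_jS(\sA_j|\sB_j)\nn\\
&\ge-M\,S(\sA|\sB)_{\bar\rho}\ge M\big[S(\sA)_{\bar\rho}-2S(\sA\sB)_{\bar\rho}\big],
\label{lower}
\end{align}
where the last step is again Araki--Lieb. All these entropies are finite by Eq.~\eqref{energy}.

Take any sequence with $g\to0$ and $g^2T\to\infty$. By Eq.~\eqref{local}, every subsequence has a further subsequence along which $\bar\rho$ converges in trace norm to some $\rho^{(p)}$. By Eq.~\eqref{energy}, $\mathrm{Tr}\,\bar\rho H_0\le CL^{3/2}$, and this bound passes to the limit by lower semicontinuity. Fact (ii) shows that $S(\sA)_{\bar\rho}$ and $S(\sA\sB)_{\bar\rho}$ converge to their values in $\rho^{(p)}$. Equations~\eqref{inner}, \eqref{blockS}, \eqref{upper} and \eqref{lower} now give $\limsup|S(T)/M-\cE\Delta|\le C$. Since $M\Delta/T\to1$ and $\cE\Delta$ is a fixed positive multiple of $L$,
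\begin{equation}
\limsup\left|\frac{S(T)}{\cE T}-1\right|\le\frac CL .
\end{equation}
As $L$ was arbitrary, Theorem~\ref{thm:rate} follows. \qed

\end{document}
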